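\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{custom}{}{}{}{}{\bfseries}{:}{.25em}{}
\theoremstyle{custom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PB}{P_{\rm B}}
\newcommand{\BSC}{{\rm BSC}}
\newcommand{\BEC}{{\rm BEC}}

\title{Decoding random errors up to the minimum distance is equivalent to the Gilbert-Varshamov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Alrabiah and Guruswami recently asked whether every binary linear code of relative distance $\delta$ corrects, under block-MAP decoding, any fraction $p<\delta$ of random errors. A positive answer would imply that the Gilbert-Varshamov (GV) bound is asymptotically tight for linear codes. It appears to demand more, since it also constrains codes whose rate is far below that bound.

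We show that the two statements are equivalent, separately for each $\delta$. Any linear code that fails below its relative distance, whatever its rate, is contained in a linear code of relative distance $\delta$ that exceeds the GV bound by an exponential factor. The analogous statements for the erasure channel and for all binary memoryless symmetric (BMS) channels are equivalent to these as well. We do not decide whether the GV bound is tight. Unconditionally, we prove that the capacity at the worst-case threshold lies between $R(\delta)$ and $R(\delta)/(2\delta)$, where $R(\delta)$ is the optimal rate, so the two agree to first order as $\delta\to1/2$. More generally, every linear code of rate $R$ and relative distance $\delta$ is reliable on every BMS channel of capacity above $R/(2\delta)$, and the constant $2\delta$ is optimal.
\end{abstract}

\begin{IEEEkeywords}
Minimum distance, block-MAP threshold, Gilbert-Varshamov bound, Johnson radius.
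\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Let $R(\delta)$ be the largest asymptotic rate of binary linear codes with relative distance $\delta\in(0,1/2)$. The bound of Gilbert~\cite{Gilbert} and Varshamov~\cite{Varshamov} states that $R(\delta)\ge 1-h(\delta)$, where $h$ is the binary entropy function. The known improvements, such as \cite{JiangVardy}, do not change the exponent. We call the statement that equality holds the \emph{GV conjecture} at $\delta$. The classical upper bounds are due to McEliece, Rodemich, Rumsey and Welch (MRRW)~\cite{MRRW}; see \cite{AG} for recent progress.

A code of relative distance $\delta$ corrects any fraction of adversarial errors below $\delta/2$. Against random noise it does better, and it is natural to ask how much better the distance alone forces it to be. Z\'emor and Cohen~\cite{ZemorCohen} and Tillich and Z\'emor~\cite{TZ} showed that linear codes of large distance have sharp thresholds on the binary erasure channel (BEC) and on the binary symmetric channel (BSC). On the BSC, the threshold is at least the Johnson radius $J(\delta)=(1-\sqrt{1-2\delta})/2$~\cite{PSW,KYH}. Kougang-Yombi and H\k{a}z{\l}a~\cite{KYH} went beyond the Johnson radius for linear codes over larger alphabets. Alrabiah and Guruswami~\cite{AG} then asked whether the threshold of a binary linear code is always at least $\delta$.

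One link between this question and the GV conjecture is immediate. If all codes of relative distance $\delta$ are reliable on $\BSC(p)$, then the converse to the coding theorem gives $R(\delta)\le 1-h(p)$. Hence a positive answer implies the conjecture. However, excessive rate is only one reason why decoding can fail. A code far below capacity can also fail because it has too many light codewords, and the GV conjecture says nothing directly about such a code. One could therefore hope to answer the question in the negative without beating the GV bound.

In this paper, we prove that this is impossible. Suppose that a code fails at some $p<\delta$. Then only an exponentially small fraction of the vectors of weight at most $\delta n$ are coset leaders. Consequently, the balls of radius $\delta n$ around the codewords overlap heavily, and their union is much smaller than the sum of their volumes. Varshamov's greedy procedure, started from this code, turns the saving in volume into a gain in rate.

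Thus we determine the exact strength of the question in \cite{AG}, although we do not answer it: it is the GV conjecture for linear codes. We complement this equivalence with unconditional bounds that relate the worst-case threshold to $R(\delta)$ itself, rather than to a particular estimate of it.

Section~\ref{sec:main} presents the theorems and derives them from four lemmas. Section~\ref{sec:proofs} proves the lemmas and treats the Johnson radius, larger alphabets and nonlinear codes. Section~\ref{sec:concl} describes what remains open.

\section{Main Result}\label{sec:main}

We begin with notation. Fix $\delta\in(0,1/2)$. A \emph{$\delta$-code} is a linear code $\cC\subseteq\F_2^n$ whose nonzero codewords have Hamming weight $|c|\ge\delta n$. Thus $R(\delta)$ is the limit superior, as $n\to\infty$, of the largest rate of a $\delta$-code of length $n$. Information is measured in bits.

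For a BMS channel $W$, let $C(W)$ be its capacity. Let $\PB(\cC,W)$ be the error probability of the block-MAP decoder when a uniformly random codeword is sent. We say that $W$ is \emph{$\delta$-safe} if
\begin{equation*}
\lim_{n\to\infty}\ \max_{\cC}\ \PB(\cC,W)=0,
\end{equation*}
where the maximum is over all $\delta$-codes of length $n$. The worst-case thresholds are
\begin{align*}
p^*(\delta)&=\sup\{p\in[0,1/2]:\BSC(p)\text{ is $\delta$-safe}\},\\
\varepsilon^*(\delta)&=\sup\{\varepsilon\in[0,1]:\BEC(\varepsilon)\text{ is $\delta$-safe}\}.
\end{align*}
By degradation, every smaller parameter also gives a $\delta$-safe channel. By Fano's inequality, every $\delta$-safe channel has capacity at least $R(\delta)$. Together with the GV bound, this gives
\begin{equation}\label{eq:converse}
\max\{h(p^*(\delta)),\,\varepsilon^*(\delta)\}\le 1-R(\delta)\le h(\delta).
\end{equation}
In particular $p^*(\delta)\le\delta$, and the question in \cite{AG} is whether equality holds.

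\begin{theorem}[Equivalence]\label{th:equiv}
For each $\delta\in(0,1/2)$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $R(\delta)=1-h(\delta)$;
\item[(b)] $p^*(\delta)=\delta$;
\item[(c)] every BMS channel of capacity greater than $1-h(\delta)$ is $\delta$-safe;
\item[(d)] $\varepsilon^*(\delta)=h(\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}[A dichotomy]
At each $\delta$, either linear codes beat the GV bound by an exponential factor, or \emph{every} sequence of $\delta$-codes that meets the bound is reliable on all BMS channels whose capacity exceeds its rate. No assumption on the symmetry or the weight distribution of the codes is needed.
\end{remark}

The equivalence is a consequence of the following quantitative statement.

\begin{theorem}[Threshold vs.\ optimal rate]\label{th:quant}
Let $\delta\in(0,1/2)$ and $p^*=p^*(\delta)$. Then
\begin{equation}\label{eq:excess}
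R(\delta)\ge 1-h(\delta)+\frac{1}{2\ln 2}\left(\frac{\delta(\delta-p^*)}{1-p^*}\right)^2,
\end{equation}
and
\begin{equation}\label{eq:ratio}
R(\delta)\le 1-h(p^*)\le \frac{R(\delta)}{2\delta}.
\end{equation}
\end{theorem}

The last inequality holds code by code.

\begin{theorem}[Reliability from rate and distance]\label{th:rate}
Let $(\cC_n)$ be a sequence of $\delta$-codes of growing length $n$ and rate at most $R+o(1)$. Then $\PB(\cC_n,W)\to0$ for every BMS channel $W$ with $C(W)>R/(2\delta)$. The statement is false if $2\delta$ is replaced by any larger constant independent of $R$.
\end{theorem}

The proofs use four lemmas, all established in Section~\ref{sec:proofs}. The first is Varshamov's argument~\cite{Varshamov}, started from a given code.

\begin{lemma}[Few light cosets give a large supercode]\label{lm:super}
Let $\cC$ be a $\delta$-code of length $n$, and let $L$ be the number of its cosets that contain a vector of weight less than $\delta n$. Then $\cC$ is contained in a $\delta$-code of size at least $2^n/L$.
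\end{lemma}

To bound $L$, define the \emph{margin} of $z\in\F_2^n$ as
\begin{equation}\label{eq:margin}
M(z)=\max_{c\in\cC}\,\bigl(|z|-|z+c|\bigr).
\end{equation}
The margin is non-negative, and it vanishes exactly when $z$ has minimum weight in its coset. The next lemma is a large-deviation form of the sharp threshold phenomenon of \cite{TZ}.

\begin{lemma}[Failure creates a margin]\label{lm:margin}
Let $0<p<p'<1/2$ and $\eta\in(0,1]$, and set
\begin{equation*}
\gamma=\frac{\delta(p'-p)}{1-p},\qquad K=\sqrt2+\sqrt{2\ln(2/\eta)}.
\end{equation*}
Let $\cC$ be a $\delta$-code of length $n$ with $\PB(\cC,\BSC(p))\ge\eta$, and let $Z'$ have i.i.d.\ Bernoulli$(p')$ entries. Then, for $s\in[0,\gamma]$,
\begin{equation}\label{eq:tail}
\PP\bigl(M(Z')\le sn\bigr)\le e^{-(\gamma-s)^2n/2+K\sqrt n}.
\end{equation}
In particular, $1-\PB(\cC,\BSC(p'))\le e^{-\gamma^2n/2+K\sqrt n}$.
\end{lemma}

The third lemma bounds the block error probability by a conditional entropy. Its proof passes from bit errors to block errors through a posterior sample, as in \cite{MacKay,KKMPU} and \cite{AG}. It then uses a chain-rule inequality of the kind that underlies the area theorem~\cite{AKtB}.

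\begin{lemma}[Block error vs.\ entropy]\label{lm:entropy}
Let $X$ be a uniform codeword of a $\delta$-code $\cC$ of length $n$, and let $Y$ be the output of a BMS channel $W$. Obtain $Y^{(\tau)}$ by erasing each entry of $Y$ independently with probability $\tau\in(0,1]$. Then
\begin{equation}\label{eq:entropy}
2\delta\,\tau\, C(W)\,\PB(\cC,W)\le \frac1n H\bigl(X\mid Y^{(\tau)}\bigr).
\end{equation}
\end{lemma}

The last lemma rests on the known fact that the BSC is the least capable BMS channel of a given capacity~\cite{Sasoglu}.

\begin{lemma}[From the BSC to all BMS channels]\label{lm:transfer}
Let $p\in(0,1/2)$, and let $(\cC_n)$ be a sequence of $\delta$-codes with $\PB(\cC_n,\BSC(p))\to0$. Then $\PB(\cC_n,W)\to0$ for every BMS channel $W$ with $C(W)>1-h(p)$.
\end{lemma}

We now prove the three theorems, in reverse order.

\begin{proof}[Proof of Theorem \ref{th:rate}]
Choose $0<p<p'<1/2$ such that
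\begin{equation*}
C(W)>1-h(p)>1-h(p')>\frac{R}{2\delta}.
\end{equation*}
For $\tau=1$, the right-hand side of \eqref{eq:entropy} is the rate of the code. Hence
\begin{equation}\label{eq:below1}
\limsup_{n\to\infty}\PB(\cC_n,\BSC(p'))\le\frac{R}{2\delta(1-h(p'))}<1.
\end{equation}
If $\PB(\cC_n,\BSC(p))$ were bounded away from $0$ along a subsequence, Lemma~\ref{lm:margin} would give $\PB(\cC_n,\BSC(p'))\to1$ along it, contradicting \eqref{eq:below1}. So $\PB(\cC_n,\BSC(p))\to0$, and Lemma~\ref{lm:transfer} gives the first claim.

For the second claim, let $\alpha\in(2\delta,1)$. Take linear codes of length $\lceil\alpha n\rceil$, relative distance at least $\delta/\alpha$ and rate tending to $1-h(\delta/\alpha)>0$, and pad them with zeros to length $n$. These are $\delta$-codes whose rate tends to $R=\alpha(1-h(\delta/\alpha))$. By Fano's inequality for the unpadded codes, their error probability does not vanish on any channel of capacity below $R/\alpha$. Thus no constant larger than $\alpha$ can replace $2\delta$, and $\alpha$ may be taken arbitrarily close to $2\delta$.
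\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
The left inequality in \eqref{eq:ratio} is part of \eqref{eq:converse}. Every sequence of $\delta$-codes has rate at most $R(\delta)+o(1)$. By Theorem~\ref{th:rate}, $\BSC(p)$ is therefore $\delta$-safe whenever $1-h(p)>R(\delta)/(2\delta)$. This gives the right inequality.

If $p^*=\delta$, then \eqref{eq:excess} is the GV bound. Otherwise, fix $p\in(p^*,\delta)$. There is an $\eta>0$ such that, for infinitely many $n$, some $\delta$-code $\cC$ of length $n$ satisfies $\PB(\cC,\BSC(p))\ge\eta$. Apply Lemma~\ref{lm:margin} to such a code with $p'=\delta$, so that $\gamma=\delta(\delta-p)/(1-p)$.

Each coset counted by $L$ in Lemma~\ref{lm:super} contains a vector $z$ with $|z|<\delta n$ and $M(z)=0$, namely any of its lightest vectors. Since $\delta<1/2$, such a vector satisfies
\begin{equation*}
\PP(Z'=z)=\delta^{|z|}(1-\delta)^{n-|z|}\ge 2^{-nh(\delta)}.
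\end{equation*}
Distinct cosets give distinct vectors. Therefore, by \eqref{eq:tail} with $s=0$,
\begin{equation*}
L\le 2^{nh(\delta)}\,\PP\bigl(M(Z')=0\bigr)\le 2^{nh(\delta)}e^{-\gamma^2n/2+K\sqrt n}.
\end{equation*}
By Lemma~\ref{lm:super}, $\cC$ is contained in a $\delta$-code of rate at least
\begin{equation*}
1-h(\delta)+\frac{\gamma^2}{2\ln2}-\frac{K}{\sqrt n\,\ln 2}.
\end{equation*}
Letting $n\to\infty$ and then $p\downarrow p^*$ proves \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
By \eqref{eq:excess}, (a) implies (b). Assume (b), and let $C(W)>1-h(\delta)$. Choose $p\in(0,\delta)$ with $C(W)>1-h(p)$. Since $\BSC(p)$ is $\delta$-safe, Lemma~\ref{lm:transfer} applies to every sequence of $\delta$-codes, and (c) follows. Statement (c) gives $\varepsilon^*(\delta)\ge h(\delta)$, which implies (d) by \eqref{eq:converse}. Finally, (d) implies (a), again by \eqref{eq:converse}.
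\end{proof}

\section{Proof of Lemmas and Extensions}\label{sec:proofs}

The first two lemmas are combinatorial.

\begin{proof}[Proof of Lemma \ref{lm:super}]
Let $\cC'$ be maximal among the $\delta$-codes that contain $\cC$. If some coset $v+\cC'$ had no vector of weight less than $\delta n$, then $\cC'\cup(v+\cC')$ would be a larger $\delta$-code. So every coset of $\cC'$ contains such a vector, and with it one of the $L$ cosets of $\cC$ being counted. The cosets of $\cC'$ are disjoint, hence $2^n/|\cC'|\le L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:margin}]
For $c\in\cC$, write
\begin{equation*}
m_c(z)=|z|-|z+c|=\sum_{i:\,c_i=1}(2z_i-1),
\end{equation*}
so that $M=\max_c m_c$. Changing one entry of $z$ changes each $m_c$, and hence $M$, by at most $2$. The bounded differences inequality~\cite{McDiarmid} then gives, for $t\ge0$ and either choice of sign,
\begin{equation}\label{eq:mcd}
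\PP\bigl(\pm(M(Z')-\E M(Z'))\ge t\bigr)\le e^{-t^2/(2n)}.
\end{equation}
It remains to bound $\E M(Z')$ from below.

Let $Z$ have i.i.d.\ Bernoulli$(p)$ entries and set $\theta=(p'-p)/(1-p)$. We generate $Z'$ from $Z$ by replacing each entry with $1$, independently with probability $\theta$. Let $B$ be the event that $m_c(Z)\ge0$ for some nonzero $c\in\cC$. Outside $B$, the transmitted codeword is the unique nearest one. Hence $\PP(B)\ge\eta$.

Condition on a value of $Z$ in $B$, and fix such a codeword $c$. Then $m_c(Z')$ is a sum of at most $n$ independent $\pm1$ variables, with mean
\begin{equation}\label{eq:drift}
(1-\theta)\,m_c(Z)+\theta|c|\ge\theta\delta n=\gamma n.
\end{equation}
Its variance is at most $n$. By Chebyshev's inequality, it is at least $\gamma n-\sqrt{2n}$ with probability at least $1/2$. Thus
\begin{equation*}
\PP\bigl(M(Z')\ge\gamma n-\sqrt{2n}\bigr)\ge\eta/2.
\end{equation*}
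Comparing this with the upper tail in \eqref{eq:mcd}, we obtain
\begin{equation*}
\E M(Z')\ge\gamma n-\sqrt{2n}-\sqrt{2n\ln(2/\eta)}=\gamma n-K\sqrt n.
\end{equation*}
Set $t=(\gamma-s)n-K\sqrt n$, and note that $\gamma-s\le1$. If $t\ge0$, the lower tail in \eqref{eq:mcd} yields \eqref{eq:tail}. If $t<0$, the right-hand side of \eqref{eq:tail} exceeds $1$.

Finally, the block-MAP decoder on $\BSC(p')$ can succeed only if the transmitted codeword is a nearest one, that is, only if $M(Z')=0$.
\end{proof}

For the other two lemmas, let $I_W(a)$ be the mutual information across $W$ for a Bernoulli$(a)$ input. A BMS channel is equivalent to a BSC with a random crossover probability $P\in[0,1/2]$ that is independent of the input and known to the receiver~\cite{RU}. Writing $a\star p=a(1-p)+p(1-a)$, we have
\begin{equation}\label{eq:mixture}
I_W(a)=\E\bigl[h(a\star P)-h(P)\bigr],\quad C(W)=1-\E\, h(P).
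\end{equation}
Let $Y_{\sim i}$ denote the output with entry $i$ removed, and set
\begin{equation*}
a_i=\PP(X_i=1\mid Y_{\sim i}),\qquad b_i=\PP(X_i=1\mid Y).
\end{equation*}
Since the channel is memoryless,
\begin{equation}\label{eq:extr}
I(X;Y_i\mid Y_{\sim i})=\E\, I_W(a_i).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:entropy}]
Draw $\hat X$ from the posterior distribution of $X$ given $Y$, conditionally independently of $X$. By the optimality of the block-MAP decoder, $\PP(\hat X\neq X)\ge\PB(\cC,W)$. On the event $\hat X\ne X$, the two codewords differ in at least $\delta n$ positions. Given $Y$, they differ in position $i$ with probability $2b_i(1-b_i)$. Hence
\begin{equation}\label{eq:sample}
2\delta\,\PB(\cC,W)\le\frac1n\sum_{i=1}^n\E\bigl[4b_i(1-b_i)\bigr]\le\sigma,
\end{equation}
where $\sigma=\frac1n\sum_i\E[4a_i(1-a_i)]$. The second step is Jensen's inequality, as $a_i=\E[b_i\mid Y_{\sim i}]$.

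Next, the function
\begin{equation*}
\varphi(u)=1-h\left(\frac{1-\sqrt u}{2}\right)=\frac1{\ln2}\sum_{k\ge1}\frac{u^k}{2k(2k-1)}
\end{equation*}
satisfies $\varphi(tu)\le t\varphi(u)$ for $t,u\in[0,1]$. With $t=(1-2a)^2$ and $U=(1-2P)^2$, equation \eqref{eq:mixture} gives
\begin{equation}\label{eq:single}
I_W(a)=\E\bigl[\varphi(U)-\varphi(tU)\bigr]\ge4a(1-a)\,C(W).
\end{equation}

For any set $T$ of positions with $i\notin T$, we have $I(X;Y_i\mid Y_T)=I(X_i;Y_i)-I(Y_T;Y_i)$. This quantity is non-increasing in $T$. By the chain rule and \eqref{eq:extr}, every set $S$ of positions therefore satisfies
\begin{equation*}
H(X\mid Y_{S^{\rm c}})\ge I(X;Y_S\mid Y_{S^{\rm c}})\ge\sum_{i\in S}\E\, I_W(a_i).
\end{equation*}
Averaging over the random set $S$ of erased positions and using \eqref{eq:single}, we get
\begin{equation}\label{eq:area}
\frac1n H\bigl(X\mid Y^{(\tau)}\bigr)\ge\tau\,\sigma\, C(W).
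\end{equation}
Together with \eqref{eq:sample}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:transfer}]
Choose $\tau\in(0,1)$ with $(1-\tau)C(W)\ge1-h(p)$. Let $W'$ be $W$ followed by an erasure with probability $\tau$. This is a BMS channel whose random crossover probability satisfies $\E\, h(P)\le h(p)$.

For fixed $a$, the function $u\mapsto h(a\star h^{-1}(u))-u$ is convex on $[0,1]$ by Mrs.\ Gerber's lemma~\cite{WZ}. It is non-increasing by data processing. Hence \eqref{eq:mixture} and Jensen's inequality give $I_{W'}(a)\ge I_{\BSC(p)}(a)$ for all $a$.

Now replace $\BSC(p)$ by $W'$ one position at a time. If position $i$ uses the channel $V$, then
\begin{equation*}
I(X;Y)=I(X;Y_{\sim i})+\E\, I_V(a_i),
\end{equation*}
and neither the first term nor the law of $a_i$ depends on $V$. So no replacement decreases $I(X;Y)$. By Fano's inequality on the BSC,
\begin{equation*}
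H\bigl(X\mid Y^{(\tau)}\bigr)\le 1+n\,\PB(\cC_n,\BSC(p))=o(n).
\end{equation*}
The claim now follows from Lemma~\ref{lm:entropy}.
\end{proof}

We close with three remarks. The first sharpens \eqref{eq:ratio}. The other two extend the equivalence of (a) and (b) to further classes of codes.

\begin{remark}[Beyond the Johnson radius]
Fix $p\in(p^*,1/2)$ and set $v=4p(1-p)$. Apply Lemma~\ref{lm:margin} starting from a crossover probability between $p^*$ and $p$. This gives $\delta$-codes of growing length whose error probability on $\BSC(p)$ tends to $1$. With $u_i=4a_i(1-a_i)$, Bayes' rule gives
\begin{equation*}
\E\bigl[4b_i(1-b_i)\mid Y_{\sim i}\bigr]=\frac{v\,u_i}{v+(1-v)u_i},
\end{equation*}
which is concave in $u_i$. The first inequality in \eqref{eq:sample} thus yields $2\delta-o(1)\le v\sigma/(v+(1-v)\sigma)$, that is,
\begin{equation*}
\frac1\sigma\le1+\frac1{2\delta}-\frac1v+o(1).
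\end{equation*}
Using \eqref{eq:area} with $\tau=1$ and letting $p\downarrow p^*$, we obtain
\begin{equation}\label{eq:refined}
1-h(p^*)\le\left(1+\frac1{2\delta}-\frac1{4p^*(1-p^*)}\right)R(\delta).
\end{equation}

If $p^*\le J(\delta)$, then $4p^*(1-p^*)\le2\delta$, and \eqref{eq:refined} gives $R(\delta)\ge1-h(J(\delta))$. On the other hand, with $g(x)=h((1-\sqrt{1-x})/2)$, the MRRW bound~\cite{MRRW} states that
\begin{equation*}
R(\delta)\le1+g(u^2)-g(u^2+2\delta u+2\delta),\quad 0\le u\le1-2\delta.
\end{equation*}
At $u=0$, the right-hand side equals $1-h(J(\delta))$ and has derivative $-2\delta g'(2\delta)<0$. Hence $p^*(\delta)>J(\delta)$ for every $\delta\in(0,1/2)$, a binary counterpart of the result of \cite{KYH}.

For $\delta=1/2-\epsilon$ with $\epsilon\to0$, the choice $u=1-2\delta$ and \eqref{eq:ratio} give
\begin{equation*}
\epsilon\le\tfrac12-p^*(\delta)\le(1+o(1))\,\epsilon\sqrt{\ln(1/\epsilon)},
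\end{equation*}
whereas $\frac12-J(\delta)=\sqrt{\epsilon/2}$. By \eqref{eq:ratio}, the remaining gap is the gap between the known bounds on $R(\delta)$.
\end{remark}

\begin{remark}[Larger alphabets]
Consider linear codes over $\F_q$ on the $q$-ary symmetric channel, with $\delta<1-1/q$. Define $R_q(\delta)$ and $p_q^*$ as before, and let $h_q$ be the $q$-ary entropy function. In the proof of Lemma~\ref{lm:margin}, take $m_c(z)=|z|-|z-c|$. A position in the support of $c$ contributes $1$ if $z_i=c_i$, contributes $-1$ if $z_i=0$, and contributes $0$ otherwise. Generate $Z'$ by replacing each entry, with probability $\theta$, by a uniform nonzero symbol. The mean in \eqref{eq:drift} becomes $(1-\theta)m_c(Z)+\theta|c|/(q-1)$, and the other steps are unchanged. Lemma~\ref{lm:super} holds with $q^n$ in place of $2^n$, by adjoining all multiples of $v$. Therefore,
\begin{equation*}
R_q(\delta)\ge1-h_q(\delta)+\frac1{2\ln q}\left(\frac{\delta(\delta-p_q^*)}{(q-1)(1-p_q^*)}\right)^2 .
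\end{equation*}
Fano's inequality gives $R_q(\delta)\le1-h_q(p_q^*)$. So $p_q^*=\delta$ if and only if the $q$-ary GV bound is tight at $\delta$. Both statements fail on an interval of $\delta$ when $q\ge49$ is a square~\cite{TVZ}.
\end{remark}

\begin{remark}[Nonlinear codes]
Statements (a) and (b) remain equivalent if both are taken over all binary codes, with the average error probability. Again (b) implies (a) by Fano's inequality. Conversely, let $\cC$ have distance at least $\delta n$ and $\PB(\cC,\BSC(p))\ge\eta$ for some $p<\delta$. Let $\cC_1$ consist of the codewords $x$ for which, with probability at least $\eta/2$, another codeword is at least as close to $x+Z$ as $x$ is. Then $|\cC_1|\ge\eta|\cC|/2$.

The proof of \eqref{eq:tail} uses only the probability of $B$ and the weights of the nonzero words. It therefore applies to $\cC+x$ for each $x\in\cC_1$, with $p'=\delta$ and $s=\gamma/2$. Let $\mathcal N$ be the set of points at distance less than $\delta n$ from $\cC_1$. If $x\in\cC_1$, $|z|<\delta n$ and $z$ has margin above $\gamma n/2$ with respect to $\cC+x$, then $x+z$ lies within distance $(\delta-\gamma/2)n$ of $\cC$. Hence
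\begin{equation*}
\frac{|\mathcal N|}{|\cC|}\le2^{nh(\delta)}e^{-\gamma^2n/8+O(\sqrt n)}+2^{nh(\delta-\gamma/2)}.
\end{equation*}

In place of Lemma~\ref{lm:super}, we use a standard averaging argument for vertex-transitive graphs (cf.\ \cite{AC}). Let $\mathcal A$ be a largest code of distance at least $\delta n$. For each $t\in\F_2^n$, the set $(\mathcal A\setminus(\mathcal N+t))\cup(\cC_1+t)$ is also such a code, so $|\mathcal A\cap(\mathcal N+t)|\ge|\cC_1|$. Averaging over $t$ gives $|\mathcal A|\ge2^n|\cC_1|/|\mathcal N|$, which exceeds $2^{n(1-h(\delta))}$ by an exponential factor.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that relative distance $\delta$ guarantees reliable decoding up to crossover probability $\delta$ exactly when the GV bound is tight at $\delta$. In particular, to beat the GV bound it suffices to find codes, of any rate, whose decoding threshold is smaller than their relative distance. We have also found the optimal constant in the reliability guarantee $C(W)>R/(2\delta)$.

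The GV conjecture itself remains open. So does the stronger form of our equivalence, namely the identity $1-h(p^*(\delta))=R(\delta)$ for all $\delta$. Our results prove this identity wherever the GV bound is tight, and prove it up to a factor $2\delta$ in general.

\end{document}
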